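\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defs}[thm]{Definition}

\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}

\title{A subcompact base for every \v{C}ech-complete space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a \v{C}ech-complete space, we construct a base of open sets in which every filter base has a cluster point. Hence all \v{C}ech-complete spaces are subcompact. This settles a problem going back to de Groot \cite{degroot}, and removes the extra hypotheses in the theorems of van Mill and Tkachuk \cite{vmt} and of \"Onal and Vural \cite{ov1}. The construction works for all partition-complete spaces. The companion problem, whether subcompactness passes to $G_\delta$-subspaces, has a negative answer. We show that the $G_\delta$-subspaces of subcompact spaces are exactly the domain representable spaces, and that these are exactly the spaces whose product with some Cantor cube is subcompact. In particular, subcompactness can be lost on passing to a zero-set, a retract, a factor or an open perfect image.
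\end{abstract}

\noindent \textbf{Keywords:} subcompact spaces, \v{C}ech-completeness, Baire category theorem, domain representability

\section{Introduction}

Subcompactness was introduced in 1963 by de Groot \cite{degroot}, as a common source for the Baire category theorems for complete metric spaces and for locally compact Hausdorff spaces. It asks for a base $\mathcal{B}$ such that
$$\bigcap \mathcal{F} \neq \emptyset \quad \text{for every regular filter base } \mathcal{F} \subseteq \mathcal{B}. \qquad (1)$$
De Groot showed that both kinds of spaces have such a base, that the property is preserved by arbitrary products, and that for metrizable spaces it amounts to complete metrizability. An older common generalization of the two classes is \v{C}ech-completeness, that is, being a $G_\delta$-subspace of a compact Hausdorff space. Two questions have accompanied the notion since its beginnings (see \cite{bl2}, \cite{fty}, \cite{fy}). Is every \v{C}ech-complete space subcompact? More generally, is every $G_\delta$-subspace of a subcompact space subcompact? As far as we know, both have remained open. We answer the first affirmatively and the second negatively, in ZFC.

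The first question had been answered for several classes of spaces. Fleissner, Tkachuk and Yengulalp \cite{fty} treated dense $G_\delta$-subspaces of Cantor cubes and complements of countable sets in certain compact spaces, and they also proved that scattered spaces are subcompact. Fleissner and Yengulalp \cite{fy} treated \v{C}ech-complete generalized ordered spaces, and \"Onal and Vural \cite{ov1} the monotonically normal ones. Van Mill and Tkachuk \cite{vmt} treated those containing a dense countable union of closed subcompact subspaces, for instance a dense $\sigma$-compact subspace. In general one had only the theorem of Bennett and Lutzer \cite{bl1} that \v{C}ech-complete spaces are domain representable. That property is strictly weaker than subcompactness, as was shown in \cite{fy} by means of an example of Debs \cite{debs}. We shall see that it is precisely what remains of subcompactness in a $G_\delta$-subspace. We do not decide the variant of the second question in which the subspace is required to be dense.

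Our method has an analogue in infinitary logic. In \cite[Proposition 2.1.2]{espindola}, Esp\'indola obtains prime filters preserving a prescribed list of joins by growing a tree in the lattice. Each node is split by the next join on the list, a distributive law for trees provides a branch with no node equal to $0$, and this branch generates the filter. We grow the same kind of tree from a sequence of covers, and look for a branch whose nodes meet every member of a given filter base. For arbitrary filter bases the distributive law is false, so the task is to find a base for which it holds. We do this by well-ordering the successors of each node and admitting only the open sets through which there is a last branch. Two auxiliary devices are familiar from the theory of stationary strategies in topological games \cite{gt}, \cite{debs}: ordinals that can only decrease as an open set shrinks, and the recording of earlier choices in a later open set.

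After recalling the definitions, we prove two propositions on trees and deduce the positive answer from them. We then characterize the $G_\delta$-subspaces of subcompact spaces and obtain the counterexample. No result from the literature is needed in the proofs.

\subsection{Completeness properties}

All spaces are nonempty, regular and $T_1$. A \emph{filter base} is a nonempty family $\mathcal{F}$ of nonempty sets such that the intersection of any two members contains a member. Its \emph{cluster points} are the points of $\bigcap_{F \in \mathcal{F}} \overline{F}$.

\begin{defs}
A filter base $\mathcal{F}$ of open sets is regular if for all $U, V \in \mathcal{F}$ there is $W \in \mathcal{F}$ with $\overline{W} \subseteq U \cap V$. A space is subcompact if it has a base $\mathcal{B}$ of nonempty open sets satisfying $(1)$.
\end{defs}

Every cluster point of a regular filter base belongs to all of its members. So a space is subcompact as soon as it has a base in which every filter base has a cluster point. We will find such bases for the following class of spaces, studied in \cite{michael} and \cite{tw}.

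\begin{defs}
\begin{enumerate}
\item A cover $\mathcal{U}$ of $X$ by arbitrary sets is exhaustive if for every nonempty $S \subseteq X$ there is $U \in \mathcal{U}$ such that $U \cap S$ is nonempty and open in $S$.
\item A sequence $(\mathcal{U}_n)_{n<\omega}$ of covers is complete if a filter base on $X$ has a cluster point whenever, for each $n$, one of its members is contained in a member of $\mathcal{U}_n$.
\item $X$ is partition-complete if it has a complete sequence of exhaustive covers.
\end{enumerate}
\end{defs}

Domain representable spaces are the spaces of maximal elements of continuous directed-complete posets, with the Scott topology. We take as the definition their characterization by Fleissner and Yengulalp \cite{fy}. Given a transitive relation $\prec$, call a set $D$ \emph{directed} if it is nonempty and for all $p, q \in D$ there is $r \in D$ with $p \prec r$ and $q \prec r$.

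\begin{defs}\label{rep}
A representation of $X$ consists of a set $Q$, a transitive relation $\prec$ on $Q$, and nonempty open sets $V_q \subseteq X$ for $q \in Q$, such that:
\begin{enumerate}
\item[(R1)] the sets $V_q$ form a base of $X$;
\item[(R2)] $p \prec q$ implies $V_q \subseteq V_p$;
\item[(R3)] for each $x \in X$, the set $Q_x=\{q \in Q: x \in V_q\}$ is directed;
\item[(R4)] $\bigcap_{q \in D} V_q \neq \emptyset$ for every directed $D \subseteq Q$.
\end{enumerate}
The space $X$ is domain representable if it has a representation.
\end{defs}

We may replace $Q$ by $Q \times \omega$, putting $V_{(q,n)}=V_q$ and declaring $(p,m) \prec (q,n)$ when $p \prec q$ and $m<n$. Thus it makes no difference to require that $\prec$ be antisymmetric or that $Q$ be infinite.

\section{Subcompactness of \v{C}ech-complete spaces and of $G_\delta$-subspaces}

Throughout this section, $\lambda$ denotes an ordinal, and the sets $\lambda^n$ and $\lambda^\omega$ carry the lexicographic order. We will use that $\lambda^n$ is well-ordered for finite $n$, and that $z \leq z'$ implies $z \res n \leq z' \res n$.

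\subsection{Ordered trees}

Suppose that a space has been cut into pieces, each piece has been cut again, and so on. Given a filter base, regard a piece as nonzero if it meets all of its members. To grow a branch of nonzero nodes, like the one in \cite{espindola}, we would need every nonzero node to have a nonzero successor. This is true when there are finitely many successors. It fails for the partition of $\omega$ into singletons and the filter base of final segments, because a final segment meets no last piece. The next definition excludes this behaviour at all levels at once.

\begin{defs}
An ordered tree on $X$ is a function $h: X \to \lambda^\omega$, with coordinates $h_n: X \to \lambda$, such that $\{x: h_n(x) \leq \alpha\}$ is open for all $n<\omega$ and $\alpha<\lambda$. Its nodes are the sets
$$X_s=\{x \in X: h(x) \res n = s\} \qquad (s \in \lambda^n,\ n<\omega).$$
A sequence $z \in \lambda^\omega$ is the last branch of a set $B \subseteq X$ if:
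\begin{enumerate}
\item $h(x) \leq z$ for all $x \in B$;
\item $B \cap X_{z \res n} \neq \emptyset$ for all $n<\omega$.
\end{enumerate}
\end{defs}

In this situation $z \res n$ is the largest value of $h(x) \res n$ for $x \in B$. So the last branch is unique when it exists, and we denote it by $z_B$. If $B' \subseteq B$ and both sets have last branches, then $z_{B'} \res n \leq z_B \res n$ for all $n$. We do not require that $z_B=h(x)$ for some point $x$.

\begin{lemma}\label{open}
Let $h$ be an ordered tree on $X$, let $z \in \lambda^\omega$ and $n<\omega$. Then the sets $\{x: h(x) \res n \leq z \res n\}$ and $\{x: h(x)<z\}$ are open.
\end{lemma}

\begin{proof}
For $x \in X$ and $m<\omega$, the set
$$N_m(x)=\{y: h_k(y) \leq h_k(x) \text{ for all } k<m\}$$
is an open neighbourhood of $x$, and its points satisfy $h(y) \res m \leq h(x) \res m$. If $x$ is in the first set, then $N_n(x)$ is contained in that set. If $h(x)<z$, then $h(x) \res m<z \res m$ for some $m$, and $N_m(x)$ is contained in the second set.
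\end{proof}

The main point is that every neighbourhood of a point contains a neighbourhood with a last branch. That branch may lie strictly to the right of the point.

\begin{proposition}\label{base}
Let $h$ be an ordered tree on $X$. Then the open sets that have a last branch form a base of $X$.
\end{proposition}

\begin{proof}
Let $U$ be open and $x \in U$. We define points $x_n \in U$ by recursion, starting from $x_0=x$. Given $x_n$, put $s_n=h(x_n) \res n$. If there is $y \in U \cap X_{s_n}$ with $h_n(y)>h_n(x_n)$, let $x_{n+1}$ be such a point, and call $n$ a \emph{jump}. Otherwise let $x_{n+1}=x_n$. In both cases $s_{n+1}$ extends $s_n$. Thus $z=\bigcup_n s_n$ belongs to $\lambda^\omega$, and $x_n \in U \cap X_{z \res n}$ for all $n$.

If there is no jump $m \geq n$, then $x_m=x_n$ for all $m \geq n$, so $h(x_n)=z$. If there is one, let $m$ be the least. Then $x_n=x_m$, whence $h(x_n) \res m=z \res m$ and $h_m(x_n)<h_m(x_{m+1})=z(m)$. So in this case $h(x_n)<z$. In particular, $h(x) \leq z$ always holds.

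Suppose first that there are infinitely many jumps, and put
$$B=U \cap \{y: h(y)<z\}.$$
This set is open by Lemma \ref{open}, and it contains all the points $x_n$. Therefore $x \in B \subseteq U$, and $z$ is the last branch of $B$.

Suppose now that, for some $N$, no $n \geq N$ is a jump, and put
$$B=U \cap \{y: h(y) \res N \leq z \res N\}.$$
This set is also open, and it contains $x$. It contains $x_N$ as well, and $h(x_N)=z$, so it meets every $X_{z \res n}$. Assume that some $y \in B$ has $h(y)>z$, and let $n$ be the first place where $h(y)$ and $z$ differ. Then $n \geq N$ by the definition of $B$. But $y \in U \cap X_{s_n}$ and $h_n(y)>z(n)=h_n(x_n)$, so $n$ is a jump, a contradiction. Hence $z$ is again the last branch of $B$.
\end{proof}

For filter bases drawn from this base, a branch of nonzero nodes always exists:

\begin{proposition}\label{branch}
Let $h$ be an ordered tree on $X$, and let $\mathcal{F}$ be a filter base all of whose members have a last branch. Then there is $z \in \lambda^\omega$ such that $B \cap X_{z \res n} \neq \emptyset$ for all $B \in \mathcal{F}$ and all $n<\omega$.
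\end{proposition}

\begin{proof}
Since $\lambda^n$ is well-ordered, we can define
$$s_n=\min \{z_B \res n: B \in \mathcal{F}\}.$$
A member of $\mathcal{F}$ that attains the minimum at level $n+1$ also attains it at level $n$, because truncation preserves $\leq$. So $s_{n+1}$ extends $s_n$, and we put $z=\bigcup_n s_n$.

Let $B \in \mathcal{F}$ and $n<\omega$. Choose $B' \in \mathcal{F}$ with $z_{B'} \res n=s_n$, and then $B'' \in \mathcal{F}$ with $B'' \subseteq B \cap B'$. From $B'' \subseteq B'$ we get $z_{B''} \res n \leq s_n$, and equality holds by the minimality of $s_n$. Hence $B''$ meets $X_{s_n}$, and so does $B$.
\end{proof}

\subsection{Subcompactness of partition-complete and of \v{C}ech-complete spaces}

To apply these propositions we have to turn covers into an ordered tree. For a well-ordered open cover, one sends each point to the index of the first member that contains it. The same works for exhaustive covers, by the following standard argument (cf.\ \cite{michael}).

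\begin{lemma}\label{cover}
Let $\mathcal{U}$ be an exhaustive cover of $X$. There is an ordinal-valued function $g$ on $X$ such that all the sets $\{x: g(x) \leq \alpha\}$ are open, and each fibre of $g$ is contained in a member of $\mathcal{U}$.
\end{lemma}

\begin{proof}
Define sets $P_\alpha$ by transfinite recursion. As long as $S_\alpha=X \setminus \bigcup_{\beta<\alpha} P_\beta$ is nonempty, choose $U \in \mathcal{U}$ such that $P_\alpha=U \cap S_\alpha$ is nonempty and open in $S_\alpha$. The sets $P_\alpha$ are nonempty and pairwise disjoint, so the recursion stops, and they then partition $X$. Let $g$ take the value $\alpha$ on $P_\alpha$.

We check by induction that $\{x: g(x) \leq \alpha\}$ is open. By the inductive hypothesis, $X \setminus S_\alpha$ is a union of open sets. Write $P_\alpha=O \cap S_\alpha$ with $O$ open in $X$. Then $\{x: g(x) \leq \alpha\}=(X \setminus S_\alpha) \cup O$ is open.
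\end{proof}

\begin{thm}\label{main}
Every partition-complete space has a base $\mathcal{B}$ such that each filter base contained in $\mathcal{B}$ has a cluster point. In particular, it is subcompact.
\end{thm}

\begin{proof}
Let $(\mathcal{U}_n)_{n<\omega}$ be a complete sequence of exhaustive covers of $X$. Let $h_n$ be the function given by Lemma \ref{cover} for $\mathcal{U}_n$, and let $\lambda$ exceed all values of all the $h_n$. Then $h=(h_n)_{n<\omega}$ is an ordered tree on $X$. By Proposition \ref{base}, the family $\mathcal{B}$ of open sets with a last branch is a base.

Let $\mathcal{F} \subseteq \mathcal{B}$ be a filter base, and let $z$ be given by Proposition \ref{branch}. The nodes $X_{z \res n}$ decrease with $n$, so
$$\mathcal{G}=\{B \cap X_{z \res n}: B \in \mathcal{F},\ n<\omega\}$$
is a filter base. The node $X_{z \res (n+1)}$ lies in a fibre of $h_n$, and hence in a member of $\mathcal{U}_n$. By completeness $\mathcal{G}$ has a cluster point, and this is also a cluster point of $\mathcal{F}$.
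\end{proof}

\begin{cor}\label{cech}
Every \v{C}ech-complete space is subcompact.
\end{cor}

\begin{proof}
Write $X=\bigcap_n O_n$, where the $O_n$ are open in a compact Hausdorff space $K$. Let $\mathcal{U}_n$ consist of the open subsets of $X$ whose closure in $K$ lies in $O_n$. This is a cover because $K$ is regular, and open covers are exhaustive. A filter base on $X$ has a cluster point in $K$. If for each $n$ one of its members lies in a member of $\mathcal{U}_n$, then this cluster point belongs to every $O_n$, and so to $X$. Thus $X$ is partition-complete, and Theorem \ref{main} applies.
\end{proof}

\begin{rmk}
Theorem \ref{main} also contains the theorem of \cite{fty} that scattered spaces are subcompact. In a scattered space the cover by singletons is exhaustive, and repeating it gives a complete sequence.
\end{rmk}

\subsection{$G_\delta$-subspaces of subcompact spaces}

A representation differs from a subcompact base in that $V_q \subseteq V_p$ need not imply $p \prec q$. We will close this gap with a second coordinate, whose open sets record finite subsets of $Q$.

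Fix a representation of $X$. Call a pair $(q,F)$ \emph{admissible} if $F \subseteq Q$ is finite, $q \in F$, and $p \prec q$ holds for every $p \in F \setminus \{q\}$ with $V_q \subseteq V_p$. Say that $(q',F')$ \emph{extends} $(q,F)$ if $V_{q'} \subseteq V_q$ and $F \subseteq F'$.

\begin{lemma}\label{adm}
\begin{enumerate}
\item If $U$ is open, $x \in U$ and $F_0 \subseteq Q$ is finite, there is an admissible pair $(q,F)$ with $x \in V_q \subseteq U$ and $F_0 \subseteq F$.
\item Let $\mathcal{D}$ be a nonempty set of admissible pairs, any two of which have a common extension in $\mathcal{D}$. Then $\bigcap \{V_q: (q,F) \in \mathcal{D}\} \neq \emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Choose $p_0$ with $x \in V_{p_0} \subseteq U$. By (R3) and transitivity, there is $q \in Q_x$ such that $p \prec q$ for all $p$ in the finite set $\{p_0\} \cup (F_0 \cap Q_x)$. Then $x \in V_q \subseteq U$ by (R2). Put $F=F_0 \cup \{q\}$. If $p \in F \setminus \{q\}$ and $V_q \subseteq V_p$, then $p \in F_0 \cap Q_x$, so $p \prec q$.

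2. Write $p \preceq q$ if $p \prec q$ or $p=q$. If one admissible pair $(q',F')$ extends another $(q,F)$, then $q \in F'$ and $V_{q'} \subseteq V_q$, so $q \preceq q'$. Hence any two elements of the set $D$ of first coordinates of $\mathcal{D}$ have a common $\preceq$-upper bound in $D$.

If for each $q \in D$ there is $r \in D$ with $q \prec r$, then $D$ is directed, and (R4) applies. Otherwise, take $q \in D$ for which there is no such $r$. For any $p \in D$, a common $\preceq$-upper bound of $p$ and $q$ in $D$ must equal $q$. So $V_q \subseteq V_p$ for all $p \in D$, and the intersection is the nonempty set $V_q$.
\end{proof}

In the next theorem, the implications from 4 and from 5 to 1 are known from \cite{bl1} and \cite{ov2}. We include a short common proof of them.

\begin{thm}\label{char}
For a space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is domain representable;
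\item $X \times 2^\kappa$ is subcompact for some cardinal $\kappa$;
\item $X$ is homeomorphic to a zero-set of a subcompact space;
\item $X$ is homeomorphic to a $G_\delta$-subspace of a subcompact space;
\item $X$ is homeomorphic to a retract of a subcompact space.
\end{enumerate}
If $X$ is Tychonoff, the ambient spaces can be taken to be Tychonoff.
\end{thm}

\begin{proof}
The implications $2 \Rightarrow 5$ and $3 \Rightarrow 4$ are clear. For the next two, fix a representation of $X$ with $Q$ infinite.

$1 \Rightarrow 2$. For a finite partial function $\sigma$ from $Q$ to $2$, let $[\sigma]=\{y \in 2^Q: \sigma \subseteq y\}$. By Lemma \ref{adm}(1), the sets $V_q \times [\sigma]$ with $(q, \dom \sigma)$ admissible form a base of $X \times 2^Q$. An inclusion $V_{q'} \times [\sigma'] \subseteq V_q \times [\sigma]$ implies $V_{q'} \subseteq V_q$ and $\sigma \subseteq \sigma'$. So if $\mathcal{F}$ is a filter base of such sets, the corresponding admissible pairs satisfy the hypothesis of Lemma \ref{adm}(2), and some $x$ lies in all the corresponding sets $V_q$. The corresponding functions $\sigma$ are pairwise compatible, so they have a common extension $y \in 2^Q$. Then $(x,y) \in \bigcap \mathcal{F}$.

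$1 \Rightarrow 3$. Let $Z$ consist of the finite subsets of $Q$ together with $Q$ itself. The finite sets are isolated, and the basic neighbourhoods of the point $Q$ are the sets
$$N_F=\{G \in Z: F \subseteq G\} \qquad (F \subseteq Q \text{ finite}).$$
Since $Q$ is infinite, $Z$ is a Hausdorff space with only one non-isolated point, so it is Tychonoff. The function $\varphi$ given by $\varphi(Q)=0$ and $\varphi(G)=1/(|G|+1)$ for finite $G$ is continuous.

Let $Y$ be obtained from the product $X \times Z$ by isolating every point $(x,G)$ with $G$ finite. The new singletons are clopen, and the remaining points keep their neighbourhoods. Hence $Y$ is regular, and it is Tychonoff if $X$ is. Its subspace $X \times \{Q\}$ is homeomorphic to $X$ and is the zero-set of $(x,G) \mapsto \varphi(G)$.

By Lemma \ref{adm}(1), the singletons $\{(x,G)\}$ with $G$ finite and the sets $V_q \times N_F$ with $(q,F)$ admissible form a base of $Y$. Let $\mathcal{F}$ be a filter base contained in it. If some member of $\mathcal{F}$ is a singleton, its point lies in all members. Otherwise all members have the form $V_q \times N_F$. An inclusion $V_{q'} \times N_{F'} \subseteq V_q \times N_F$ gives $V_{q'} \subseteq V_q$ and $F' \in N_F$, which means that $(q',F')$ extends $(q,F)$. By Lemma \ref{adm}(2), some $x$ lies in all the corresponding sets $V_q$, and $(x,Q) \in \bigcap \mathcal{F}$.

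$4 \Rightarrow 1$ and $5 \Rightarrow 1$. Let $X \subseteq Y$, and let $\mathcal{C}$ be a base of $Y$ satisfying $(1)$. Let $Q$ be the set of pairs $q=(C,n)$ with $C \in \mathcal{C}$, $C \cap X \neq \emptyset$ and $n<\omega$, and put $V_q=C \cap X$. If $X$ is the intersection of a decreasing sequence of open sets $O_n$, put $W_q=C \cap O_n$. If $\rho: Y \to X$ is a retraction, put instead $W_q=C \cap \rho^{-1}(V_q)$. In both cases $W_q$ is open in $Y$ and $V_q \subseteq W_q \subseteq C$.

Declare $(C,n) \prec (C',n')$ when $n<n'$ and the closure of $C'$ in $Y$ lies in $W_{(C,n)}$. This relation is transitive, (R1) and (R2) are immediate, and (R3) follows from the regularity of $Y$. If $D$ is directed, its first coordinates form a regular filter base, so they have a common point $y$. Each element of $D$ has a $\prec$-successor in $D$. Hence $y \in W_q$ for all $q \in D$, and the second coordinates of $D$ are unbounded. In the first case $y \in X$ and $y \in \bigcap_{q \in D} V_q$. In the second case $\rho(y) \in \bigcap_{q \in D} V_q$. This proves (R4).
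\end{proof}

It remains to have a domain representable space that is not subcompact. Such a space is constructed in \cite{fy}, following \cite{debs}. We give a variant of it, with a proof, so that the argument is self-contained.

Recall that a $\pi$-base is a family of nonempty open sets with a member inside every nonempty open set. A space is \emph{pseudocomplete} \cite{oxtoby} if it has $\pi$-bases $\mathcal{B}_n$ such that $\bigcap_n B_n \neq \emptyset$ whenever $B_n \in \mathcal{B}_n$ and $\overline{B_{n+1}} \subseteq B_n$ for all $n$. Subcompact spaces are pseudocomplete, since such a sequence is a regular filter base.

Let $\mathbb{P}$ be the set of countable partial functions from $2^\omega$ to $2$, and let
$$E=\{(r,f): r \in 2^\omega,\ f: 2^\omega \to 2,\ f(r)=0\}.$$
Give $E$ the topology whose basic open sets are
$$[s,p]=\{(r,f) \in E: s \subseteq r,\ p \subseteq f\} \qquad (s \in 2^{<\omega},\ p \in \mathbb{P}).$$
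These sets are nonempty, because $s$ has an extension in $2^\omega \setminus \dom p$. They are clopen and separate points, so $E$ is Tychonoff.

\begin{proposition}\label{example}
The space $E$ has a representation with $|Q|=2^{\aleph_0}$, but it is not pseudocomplete. In particular, it is not subcompact.
\end{proposition}

\begin{proof}
For each $p \in \mathbb{P}$, fix finite sets $\emptyset=A_0(p) \subseteq A_1(p) \subseteq \cdots$ with union $p^{-1}(1)$. Let $Q$ be the set of triples $(s,H,n)$ such that:
\begin{itemize}
\item $H$ is a finite set of pairwise compatible elements of $\mathbb{P}$;
\item $s \in 2^{<\omega}$ has length at least $n$;
\item no element of $\bigcup_{p \in H} A_n(p)$ extends $s$.
\end{itemize}
Then $|Q|=2^{\aleph_0}$. Put $V_{(s,H,n)}=[s, \bigcup H]$, and declare $(s,H,n) \prec (s',H',n')$ when $s \subseteq s'$, $H \subseteq H'$ and $n<n'$. This relation is transitive and satisfies (R2). Condition (R1) holds because $[s,p]=V_{(s,\{p\},0)}$.

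For (R3), suppose that $(r,f)$ lies in $V_{(s_i,H_i,n_i)}$ for $i=1,2$. Put $H=H_1 \cup H_2$ and take $n>n_1,n_2$. The elements of $H$ are restrictions of $f$, and $f(r)=0$, so $r$ is not in the finite set $\bigcup_{p \in H} A_n(p)$. For a long enough initial segment $s$ of $r$, the triple $(s,H,n)$ is therefore a common upper bound in $Q_{(r,f)}$.

For (R4), let $D$ be directed. Its third coordinates are unbounded, so the union of its first coordinates is some $r \in 2^\omega$. The union of all the functions occurring in its second coordinates is a partial function $g$. Suppose that $g(r)=1$. Then $r \in A_m(p)$ for some $m$ and some $p$ occurring in $D$. By directedness there is $(s,H,n) \in D$ with $p \in H$ and $n \geq m$. But then $r \in A_n(p)$ extends $s$, contrary to the definition of $Q$. So if $f$ extends $g$ by the value $0$, the pair $(r,f)$ belongs to $E$, and it lies in $V_q$ for all $q \in D$.

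Now let $\mathcal{B}_n$, for $n<\omega$, be any $\pi$-bases of $E$. For $s \subseteq t$ in $2^{<\omega}$, call $p \in \mathbb{P}$ \emph{$(n,s,t)$-good} if for every $p' \supseteq p$ in $\mathbb{P}$ there are $B \in \mathcal{B}_n$ and $p'' \supseteq p'$ in $\mathbb{P}$ with
$$[t,p''] \subseteq B \subseteq [s,p'].$$
Every extension of an $(n,s,t)$-good element is again $(n,s,t)$-good.

\smallskip
\emph{Claim:} for all $n$, $s$ and $p$, some extension of $p$ is $(n,s,t)$-good for some $t \supseteq s$.
\smallskip

Suppose not, and list the finite extensions of $s$ as $t_0,t_1,\dots$. Starting from $p_0=p$, choose $p_{k+1} \supseteq p_k$ witnessing that $p_k$ is not $(n,s,t_k)$-good. That is, no $B \in \mathcal{B}_n$ and $p'' \supseteq p_{k+1}$ satisfy $[t_k,p''] \subseteq B \subseteq [s,p_{k+1}]$. Put $p_\omega=\bigcup_k p_k \in \mathbb{P}$, and take $B \in \mathcal{B}_n$ inside $[s,p_\omega]$. A small enough basic neighbourhood of a point of $B$ has the form $[t_k,p''] \subseteq B$ for some $k$ and some $p'' \supseteq p_\omega$. This contradicts the choice of $p_{k+1}$ and proves the claim.

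There are only countably many pairs $(n,s)$. Applying the claim to each in turn and taking the union, we obtain $p^* \in \mathbb{P}$ and sequences $t(n,s) \supseteq s$ such that $p^*$ is $(n,s,t(n,s))$-good for all $n$ and $s$. For $a \in 2^\omega$, define
$$s_0=\emptyset, \qquad s_{n+1}=t(n,s_n)^\frown a(n), \qquad r_a=\bigcup_n s_n.$$
The map $a \mapsto r_a$ is injective, so we can fix $a$ with $r_a \notin \dom p^*$. Put $u_0=p^* \cup \{(r_a,1)\}$. By goodness, we can choose recursively $B_n \in \mathcal{B}_n$ and $u_{n+1} \supseteq u_n$ in $\mathbb{P}$ with
$$[t(n,s_n),u_{n+1}] \subseteq B_n \subseteq [s_n,u_n].$$
Since basic sets are closed, $\overline{B_{n+1}} \subseteq [s_{n+1},u_{n+1}] \subseteq B_n$. A point $(r,f) \in \bigcap_n B_n$ would satisfy $r=r_a$ and $f(r_a)=1$, which is impossible in $E$. Hence $E$ is not pseudocomplete.
\end{proof}

Combining Theorem \ref{char} with Proposition \ref{example}, we get:

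\begin{cor}\label{counter}
Some Tychonoff subcompact space has a closed $G_\delta$-subspace that is not subcompact. Moreover, $E \times 2^{\mathfrak{c}}$ is subcompact, where $\mathfrak{c}=2^{\aleph_0}$, although $E$ is not even pseudocomplete. Hence neither subcompactness nor pseudocompleteness is inherited by zero-sets, retracts or factors, and neither is preserved by open perfect maps.
\end{cor}

\begin{proof}
The first two assertions follow from the implications $1 \Rightarrow 3$ and $1 \Rightarrow 2$ of Theorem \ref{char}. For the last one, note that $E$ is a retract of $E \times 2^{\mathfrak{c}}$, and that the projection onto $E$ is open and perfect.
\end{proof}

\begin{rmk}
The $G_\delta$-subspace in Corollary \ref{counter} is nowhere dense. For dense $G_\delta$-subspaces, Corollary \ref{cech} gives subcompactness whenever the ambient space is \v{C}ech-complete. For an arbitrary subcompact ambient space, Theorem \ref{char} gives it after multiplication by a Cantor cube. We leave open whether that factor can always be omitted in the dense case.
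\end{rmk}

\end{document}
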